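\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ang}[1]{\langle #1\rangle}
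\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}

\title{The Casimir--Lifshitz free energy of quantum plasmas\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Casimir attraction of two macroscopic bodies from a microscopic Hamiltonian. Each body is a container of general shape filled with a charge-symmetric quantum Coulomb gas, and the charges are coupled to the quantized radiation field. For every temperature, fugacity and coupling constant, we prove that the free energy of interaction is asymptotically enclosed between two values of the macroscopic formula of Lifshitz. At large separation it equals the universal electrostatic free energy of two conductors, up to a relative correction that is positive and at most $3\chi^2$, where $\chi$ is the Landau susceptibility of the ideal gas. For this model, this decides the disputed factor of two in the thermal Casimir effect. At separations comparable to the thermal photon wavelength, the two bounds merge when the weak-coupling limit is taken after the infinite-volume limit, and we obtain the Lifshitz formula with the plasma permittivity. The proof represents each body as a gas of Brownian loops in an auxiliary Gaussian field, whose Coulomb component is white noise in time, and establishes two-sided Gaussian bounds for the field that the body generates.
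\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Two macroscopic bodies in equilibrium with the electromagnetic field attract each other \cite{Cas}. The theory of Lifshitz \cite{Lif} replaces the matter in the bodies with a permittivity, and expresses the free energy of attraction through determinants of the macroscopic Maxwell operator, one for each Matsubara frequency. It presupposes that matter responds linearly and locally and that its fluctuations are Gaussian. For conductors the theory is also ambiguous, because the permittivity is singular at frequency zero, and this frequency dominates at large separation. For parallel plates at distance $d\to\infty$, the predicted free energy per unit area is
\begin{equation}\label{two}
-\frac{\zeta(3)\,k_{\mathrm B}T}{8\pi d^2}\qquad\text{or}\qquad-\frac{\zeta(3)\,k_{\mathrm B}T}{16\pi d^2}\,.
\end{equation}
The first value holds if the plates expel static magnetic fields, as ideal metals do \cite{SDM}, and the second if they are transparent to them \cite{BS}. We refer to \cite{BKMM} for the long debate on this factor of two.

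Our aim is to obtain the macroscopic theory from the statistical mechanics of interacting charges and photons. We fill two containers $RD_1$ and $RD_2$ with a two-component quantum plasma and study their free energy of interaction $F_R$ as $R\to\infty$. This quantity is of order one, whereas the free energy of each body is of order $R^3$.

Our main result encloses $F_R$ between two Lifshitz free energies. In both of them the bodies are perfect conductors for static electric fields. In the first, the remaining susceptibilities are those of the ideal gas; in the second, they are reduced by a factor $\kappa>0$, which tends to one at weak coupling. We assume no smallness condition and no decay of correlations. It follows that static magnetic fields are not expelled, which is the alternative leading to the second value in \eqref{two}, and that they contribute only a diamagnetic correction.

Let us describe the earlier work. The universal attraction between classical plasmas was computed in solvable models and in Debye--H\"uckel theory \cite{FJT,JS}. Closest to our results are the papers of Buenzli and Martin \cite{BM1,BM2}. They obtain the second value in \eqref{two} for slabs of classical charges, and of quantum charges coupled to photons. Their models are more general than ours, but their calculations rely on Mayer series whose convergence is not established. A recent field-theoretic calculation for a quantum Boltzmann plasma with conducting boundaries is \cite{BKB}. The Lifshitz formula can be derived when matter is modelled by harmonic oscillators \cite{Ren}, and there is a rigorous theory of the determinants for ideal boundary conditions \cite{HSW}. Rigorous results on screening include exponential decay in the dilute classical gas \cite{BF} and the Debye--H\"uckel limit of charge-symmetric gases \cite{Ken,Fon}. Brydges and Martin \cite[Section I.A]{BrM} list the compatibility of macroscopic electrostatics with the statistical mechanics of quantum charges as an open problem. We know of no earlier proof of a Casimir law for a three-dimensional gas of interacting charges, classical or quantum.

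Our method starts from the representation that Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS} use for the mean-field limit of Bose gases. An interaction of positive type is replaced with an auxiliary field that is white noise in time, and the particles become independent Brownian loops in an imaginary periodic potential. We combine it with the observation of Fr\"ohlich and Park \cite{FP1,FP2} that charge symmetry makes the measure of the auxiliary field positive.

The results have limitations. We need charge symmetry and smeared charges, and we treat Boltzmann and Bose statistics but not Fermi statistics. For the quantum gas at fixed coupling we prove two-sided bounds, and not the existence of a limit.

\subsection{Quantum many-body system}
The particles have mass $m$ and charges $\pm e$, in Heaviside--Lorentz units. We measure energy in units of $k_{\mathrm B}T=1/\beta$ and time in units of $\beta\hbar$. The parameters are then the fugacity $z>0$ and
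\[
\lambda:=\beta e^2,\qquad \nu:=\beta\hbar^2/m,\qquad c:=\beta\hbar c_{\mathrm{light}}\,.
\]
Thus $c$ is the thermal photon wavelength. We fix a radial form factor $\varphi\in C_c^\infty(\R^3)$ with $\varphi\ge0$ and $\int\varphi=1$, and set $v:=\varphi*\varphi*(4\pi|x|)^{-1}$.

Let $\mathcal V_L\subset L^2([0,L]^3;\R^3)$ be the finite-dimensional space of periodic divergence-free vector fields $A$ with wave vectors $0<|k|\le L$. The photon Hamiltonian on $L^2(\mathcal V_L)$ is $H^{\mathrm{ph}}:=-\frac12\Delta_A+\frac{c^2}2\|\curl A\|^2$. For a bounded open set $\Lambda\subset\R^3$ and $\mathbf e\in\{\pm1\}^n$, let
\[
H_{\mathbf e}:=\frac\nu2\sum_{j=1}^n\bigl(-\ii\nabla_j-\sqrt\lambda\,e_j(\varphi*A)(x_j)\bigr)^2+\frac\lambda2\sum_{i,j=1}^ne_ie_j\,v(x_i-x_j)+H^{\mathrm{ph}}
\]
on $L^2(\Lambda^n\times\mathcal V_L)$, with Dirichlet boundary conditions. The relative grand canonical partition function for Boltzmann statistics is
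\begin{equation}\label{Z}
Z(\Lambda):=\lim_{L\to\infty}\sum_{n\ge0}\frac{z^n}{n!}\sum_{\mathbf e\in\{\pm1\}^n}\frac{\Tr\ee^{-H_{\mathbf e}}}{\Tr\ee^{-H^{\mathrm{ph}}}}\,.
\end{equation}
The limit exists by Proposition \ref{prop:loop} below.

\begin{assumption}\label{ass}
The sets $D_1,D_2\subset\R^3$ are nonempty bounded Lipschitz domains with disjoint closures.
\end{assumption}

The \emph{Casimir free energy} is
\[
F_R:=-\log\frac{Z(RD_1\cup RD_2)}{Z(RD_1)\,Z(RD_2)}\,.
\]
We let $R\to\infty$, with $\lambda,\nu,z$ fixed, in one of two regimes.
\begin{itemize}
\item[(T)] The \emph{thermal regime}: $c$ is fixed.
\item[(L)] The \emph{Lifshitz regime}: $c=\gamma R$ for a fixed $\gamma>0$.
\end{itemize}
We write $c_\infty^{-1}:=\lim_{R\to\infty}c^{-1}$. The density, plasma frequency and Landau susceptibility of the ideal gas are given by
\[
\varrho:=2z(2\pi\nu)^{-3/2},\qquad\Omega^2:=\lambda\nu\varrho,\qquad\chi:=\tfrac1{12}\Omega^2\nu\,c_\infty^{-2}.
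\]
In particular $\chi=0$ in regime (L). We also allow $\nu=0$ with $\varrho>0$ given. By this we mean the classical Coulomb gas with potential $\lambda v$ and activity $\varrho/2$ for each species.

\subsection{Macroscopic field theory}\label{sec:macro}
Let $\T:=\R/\mathbb Z$. A potential $a=(a_0,\mathbf a)\in C_c^\infty(\T\times\R^3;\R^4)$ has the Euclidean field
\[
(E,B):=(\nabla a_0-\partial_t\mathbf a,\;c\curl\mathbf a),
\]
which we also denote by $a$. Let $\cH_c$ be the closure of these fields in $L^2(\T\times\R^3;\R^6)$. We write $E_p,B_p$ for the Fourier coefficients in $t$, with $p\in2\pi\mathbb Z$. The static fields form a subspace $\cE\oplus\cM$ that does not depend on $c$. Here $\cE$ consists of the electrostatic fields $(\nabla a_0,0)$ and $\cM$ of the magnetostatic fields $(0,\curl\mathbf b)$. We set
\[
\cG:=\cE\oplus\cM\quad\text{in regime (T)},\qquad\cG:=\cH_\gamma\quad\text{in regime (L)}.
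\]

Let $D$ be a bounded Lipschitz domain. Denote by $P_D$ the orthogonal projection in $\cE$ onto the fields of charges supported in $\overline D$. This is the response of a grounded conductor. Define the bounded operator $\Sigma_D\ge0$ on $\cG\ominus\cE$ by
\[
\ang{h,\Sigma_Dh}:=\sum_{p\ne0}\frac{\Omega^2}{p^2}\int_D|E_p|^2+\chi\int_D|B_0|^2,\qquad h=(E,B),
\]
and for $0\le\kappa\le1$ put
\[
T_D^\kappa:=P_D\oplus\frac{\kappa\Sigma_D}{1+\kappa\Sigma_D}\,.
\]
This is the scattering operator of a conductor with permittivity $1+\kappa\Omega^2/p^2$ at frequency $p\ne0$ and static permeability $(1+\kappa\chi)^{-1}$. The \emph{Lifshitz free energy}, in the form given in \cite{KK}, is
\begin{equation}\label{Lif}
\cF_\kappa:=\cF(T_{D_1}^\kappa,T_{D_2}^\kappa),\qquad\cF(T_1,T_2):=\tfrac12\log\det\bigl(1-T_1^{1/2}T_2T_1^{1/2}\bigr).
\end{equation}
It is finite by Lemma \ref{lem:HS} below. Note that $\cF(T_1,T_2)$ is symmetric, nonpositive, and nonincreasing in each argument.

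The quantity $\cF_0$ is purely electrostatic and contains no parameter of the gas. Its standard evaluation for parallel plates gives the second value in \eqref{two}, and \eqref{Lif} for plates gives the original formula of Lifshitz; see \cite{BKMM,KK}. We do not use these evaluations.

\subsection{Results}
We first state the result at large separation, and then the Lifshitz formula. Both follow from our main result, Theorem \ref{thm:main}.

\begin{theorem}[Large separation]\label{thm:T}
Suppose that Assumption \ref{ass} holds. In regime (T), for all $\lambda,\nu,z,c>0$,
\[
1<\liminf_{R\to\infty}\frac{F_R}{\cF_0}\le\limsup_{R\to\infty}\frac{F_R}{\cF_0}\le1+3\Bigl(\frac\chi{1+\chi}\Bigr)^2.
\]
For the classical gas, $F_R\to\cF_0$ for all $\lambda,\varrho>0$.
\end{theorem}

In physical units, $\chi=\beta(\hbar\omega_{\mathrm p})^2/(12mc_{\mathrm{light}}^2)$, where $\omega_{\mathrm p}$ is the plasma frequency of the ideal gas. For the electron mass, room temperature and $\hbar\omega_{\mathrm p}=9$ eV, we have $3\chi^2<10^{-6}$. The strict inequality shows that, for bounded bodies, the universal formula is nevertheless not exact in the quantum gas.

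\begin{theorem}[Lifshitz formula]\label{thm:L}
Suppose that Assumption \ref{ass} holds. In regime (L), fix $\Omega,\nu,\gamma>0$ and set $\varrho=\Omega^2/(\lambda\nu)$. Then
\[
\lim_{\lambda\to0}\limsup_{R\to\infty}|F_R-\cF_1|=0.
\]
\end{theorem}

\begin{theorem}[Two-sided Lifshitz bounds]\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $\lambda,\varrho>0$ and $\nu\ge0$. In either regime there is a constant $\kappa\in(0,1]$, independent of $D_1$ and $D_2$, such that
\begin{equation}\label{main}
\cF_1\le\liminf_{R\to\infty}F_R\le\limsup_{R\to\infty}F_R\le\cF_\kappa\,.
\end{equation}
Moreover, $\kappa\to1$ as $\lambda\to0$ with $\lambda\varrho$, $\nu$ and, in regime (T), $c$ fixed.
\end{theorem}

\begin{remark}
As $\Omega\to\infty$ in Theorem \ref{thm:L}, the part of $T_D^1$ at frequencies $p\neq0$ increases to the projection whose kernel consists of the fields with $E=0$ in $D$. Thus Casimir's perfect conductors emerge at all nonzero frequencies, while the magnetostatic term remains absent.
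\end{remark}

\begin{remark}\label{rem:bose}
The bounds \eqref{main} and Theorem \ref{thm:T} also hold for Bose statistics with $z<1$, provided that $\Omega$ and $\chi$ are those of the ideal Bose gas. See Section \ref{sec:bose}.
\end{remark}

\subsection{The functional integral and strategy of proof}
The Feynman--Kac formula turns each body into a gas of charged Brownian loops. The loops generate a random field $Q\in\cH_c$, and a configuration has weight $\ee^{-\|Q\|^2/2}$. If $Q_1$ and $Q_2$ are the independent fields of the two isolated bodies, then
\begin{equation}\label{FQ}
\ee^{-F_R}=\E\,\ee^{\ang{Q_1,Q_2}}.
\end{equation}
All volume and surface terms have cancelled in this identity. Gaussian fields $Q_i$ with covariances $T_i$ would give $F_R=\cF(T_1,T_2)$. We do not prove a central limit theorem. Instead, we bound the Laplace transform of each $Q_i$ from both sides by Gaussian ones, which suffices for \eqref{FQ}.

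For the upper bound we write $\ee^{-\|Q\|^2/2}$ as an average of $\ee^{\ii\sigma(Q)}$ over a Gaussian field $\sigma$. The sum over loops exponentiates, and, as in \cite{FKSS}, we estimate the resulting exponent by its real part. A complex translation of $\sigma$, in the manner of \cite{MS}, then produces the response of the ideal gas.

For the lower bound, a correlation inequality of the type found in \cite{Dun,RS} reduces the Laplace transform to the variance. We bound the variance from below by testing against a random variable that measures the effect of inserting one loop. The main error term is a truncated density correlation, whose decay is unknown at general parameters. However, it is nonnegative, and its integral is the derivative of a bounded function of the activity. It is therefore controlled after averaging over the activity, and monotonicity allows us to take this average.

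\subsection{Outline of the paper}
Section \ref{sec:prelim} contains facts about currents and loops. In Section \ref{sec:fi} we set up the functional integral and prove the finite-volume inequalities. Section \ref{sec:single} treats the macroscopic limit of one body, and Section \ref{sec:proofs} concludes the proofs.

\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $C$ for constants that do not depend on $R$.

\subsection{Fields and currents}
The \emph{current} of $h\in\cH_c$ is the distribution $J=(J_0,\mathbf J)$ given by $a\mapsto\ang{h,a}$. It is conserved, by gauge invariance. A computation in the Coulomb gauge identifies $\cH_c$ with the space of conserved currents for which
\begin{equation}\label{norm}
\|h\|^2=\sum_p\int\frac{\dd k}{(2\pi)^3}\biggl(\frac{|\hat J_0|^2}{k^2}+\frac{|\hat{\mathbf J}^\perp|^2}{c^2k^2+p^2}\biggr)=\sum_p\int\frac{\dd k}{(2\pi)^3}\,\frac{|\hat J_0|^2+c^{-2}|\hat{\mathbf J}|^2}{k^2+p^2/c^2}
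\end{equation}
is finite. Here $\perp$ denotes the component orthogonal to $k$. The second equality follows from $p\hat J_0+k\cdot\hat{\mathbf J}=0$.

We say that $h$ has its \emph{sources in} $K\subset\R^3$ if $J$ is supported in $\T\times K$. The range of $T_D^\kappa$ has its sources in $\overline D$. The dilation $(U_Rh)(t,x):=R^{-3/2}h(t,x/R)$ is unitary from $\cH_{c/R}$ to $\cH_c$, and $\cG\subset\cH_{c/R}$ in both regimes.

We use one standard fact about Lipschitz domains. A function in $\dot H^1(\R^3)$ that vanishes almost everywhere in $D$ lies in the closure of $C_c^\infty(\R^3\setminus\overline D)$. Equivalently, the fields of charge densities in $C_c^\infty(D)$ are dense in the range of $P_D$.

\begin{lemma}\label{lem:HS}
Let $K_1,K_2$ be disjoint compact sets, and let $\Pi_i$ be the orthogonal projection in $\cH_c$ onto the fields with sources in $K_i$. Then $\Pi_i$ commutes with time translations. The restriction of $\Pi_1\Pi_2$ to the frequencies $\pm p$ has Hilbert--Schmidt norm at most $C\ee^{-|p|/(Cc)}$, where $C$ depends only on $K_1,K_2$. Moreover, $\|\Pi_1\Pi_2\|<1$.
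\end{lemma}

\begin{proof}
The first claim is clear. Put $M=|p|/c$. By the second expression in \eqref{norm}, the fields of frequency $p$ embed isometrically, with preservation of supports, into four copies of the space with scalar product $\ang{J,(M^2-\Delta)^{-1}J'}$. Choose $\theta_i\in C_c^\infty(\R^3)$ with disjoint supports and with $\theta_i=1$ near $K_i$. If $J$ and $J'$ are supported in $K_1$ and $K_2$, their scalar product is given by the kernel
\[
G(x,y)=\theta_1(x)\,\frac{\ee^{-M|x-y|}}{4\pi|x-y|}\,\theta_2(y).
\]
The bilinear form with this kernel has Hilbert--Schmidt norm $\|(M^2-\Delta_x)^{1/2}(M^2-\Delta_y)^{1/2}G\|_{L^2}\le C\ee^{-M/C}$. Restricting it to subspaces does not increase this norm. In particular $\Pi_1\Pi_2$ is compact. If its norm were one, the ranges of $\Pi_1$ and $\Pi_2$ would share a nonzero vector, which is impossible.
\end{proof}

\subsection{Brownian loops}
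Let $b$ be a Brownian bridge in $\R^3$ from $0$ to $0$, of duration one and variance parameter $\nu$. Let $\bP$ be the law of the centred loop $\xi=b-\int_0^1b_t\,\dd t$, with expectation $\bE$. The \emph{loop measure} is
\[
\bL(\dd\omega):=\varrho\,\dd x\,\bP(\dd\xi),\qquad\omega=x+\xi.
\]
The parametrization $\omega=x+b$ gives the same measure. Both $\bP$ and $\bL$ are invariant under the group $\mathcal O$ generated by time translations and time reversal. We write $\bL_\Lambda$ for the restriction of $\bL$ to the loops contained in $\Lambda$.

The field $[\omega]\in\cH_c$ of a loop is defined by its current,
\begin{equation}\label{loopfield}
\ang{[\omega],a}=\sqrt\lambda\int_0^1(\varphi*a_0)(t,\omega_t)\,\dd t+\sqrt\lambda\int_0^1(\varphi*\mathbf a)(t,\omega_t)\circ\dd\omega_t\,,
\end{equation}
where $\circ$ denotes the Stratonovich integral. Its Fourier coefficients are
\[
\hat J_0=\sqrt\lambda\,\hat\varphi(k)\int_0^1\ee^{-\ii pt-\ii k\cdot\omega_t}\,\dd t,\qquad\hat{\mathbf J}^\perp=\sqrt\lambda\,\hat\varphi(k)\int_0^1\ee^{-\ii pt-\ii k\cdot\omega_t}\,\dd\omega_t^\perp.
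\]
Almost surely, its sources lie within a fixed distance of the loop. The map $\omega\mapsto[\omega]$ intertwines $\mathcal O$ with a group of isometries of $\cH_c$ whose invariant vectors form $\cE$. We split $[\omega]=[\omega]_0+[\omega]_1$ with $[\omega]_0\in\cE$ and $[\omega]_1\perp\cE$. Then
\begin{equation}\label{w0}
\ang{[\omega]_0,[\omega']_0}=\lambda\int_0^1\dd t\int_0^1\dd t'\,v(\omega_t-\omega'_{t'}).
\end{equation}

\begin{lemma}\label{lem:loop}
Let $c\ge c_*>0$.
\begin{enumerate}
\item[(i)] The norm $\|[\xi]\|$ is nonincreasing in $c$, and $\bE\|[\xi]\|^2\le C\lambda$, where $C$ depends only on $\nu,c_*,\varphi$.
\item[(ii)] For $h\perp\cE$ we have $\int\bL(\dd\omega)\ang{h,[\omega]}^2\le\Omega^2(1+\nu/c_*^2)\|h\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $\xi$ are independent. For deterministic $f$ we have
\begin{equation}\label{iso}
\bE\Bigl|\int f\,\dd\xi^j\Bigr|^2=\nu\Bigl(\int|f|^2-\Bigl|\int f\Bigr|^2\Bigr),\qquad\bE\int(\xi^j_t)^2\,\dd t=\frac\nu{12}.
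\end{equation}
Conditioning on $k\cdot\xi$, we get $\bE|\hat{\mathbf J}^\perp|^2\le2\lambda\nu\hat\varphi^2$. Together with the first expression in \eqref{norm}, whose Coulomb part equals $\lambda v(0)$, this proves (i).

We may replace $\ee^{-\ii k\cdot\xi}$ with $\ee^{-\ii k\cdot\xi}-1$ in $\hat J_0$ if $p\ne0$, and in $\hat{\mathbf J}^\perp$ if $p=0$. This gives $\bE|\hat J_0|^2\le\lambda\nu k^2/12$ for $p\neq0$, and $\bE|\hat{\mathbf J}^\perp|^2\le\lambda\nu^2k^2/6$ for $p=0$. Hence, for $[\xi]_1$, the integrand in \eqref{norm} has expectation at most $\lambda\nu(1+\nu/c^2)$ for all $p,k$. Coefficients with different $p$ are orthogonal in $L^2(\bP)$, by invariance under time translations. Now (ii) follows from Plancherel's theorem in $x$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sub-Gaussian vectors}
\begin{lemma}\label{lem:subg}
Let $X,Y$ be independent random vectors in a real separable Hilbert space, with $\E\,\ee^{\ang{X,h}}\le\ee^{\|h\|^2/2}$ and $\E\,\ee^{\ang{Y,h}}\le\ee^{\|h\|^2/2}$ for all $h$. Let $A$ be a Hilbert--Schmidt operator. Then $\E\ang{X,AY}^2\le\|A\|_2^2$. If $\|A\|<1$, then $\E\,\ee^{\ang{X,AY}}\le\det(1-AA^*)^{-1/2}$.
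\end{lemma}

\begin{proof}
Both vectors are centred with covariance at most $1$, which gives the first claim. Next, $\E\,\ee^{\ang{X,AY}}\le\E\,\ee^{\|AY\|^2/2}$. If $A$ has finite rank and $G$ is an independent standard Gaussian vector in its range, this equals
\[
\E\,\ee^{\ang{G,AY}}\le\E\,\ee^{\|A^*G\|^2/2}=\det(1-AA^*)^{-1/2}.
\]
The general case follows by monotone convergence.
\end{proof}

\section{Functional integral representation}\label{sec:fi}
In this section we represent the plasma as a gas of loops and bound the Laplace transform of its field. The main results are Lemma \ref{lem:upper} and Proposition \ref{prop:lower}.

\subsection{The loop gas}
Let $\bM$ be a finite measure on loops with a density with respect to $\bL$. Let $\bM^\pm$ be the measure on signed loops $u=(e,\omega)$, where the sign $e$ is uniform, and set $[u]:=e[\omega]$. Define
\[
Z_\bM:=\sum_{n\ge0}\frac1{n!}\int\bM^\pm(\dd u_1)\cdots\bM^\pm(\dd u_n)\,\ee^{-\|Q\|^2/2},\qquad Q:=\sum_{j=1}^n[u_j].
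\]
Let $\E_\bM$ be the expectation in the corresponding probability measure. The law of $Q$ is symmetric. We abbreviate $\E_\Lambda:=\E_{\bL_\Lambda}$.

\begin{proposition}\label{prop:loop}
The limit \eqref{Z} exists and equals $Z_{\bL_\Lambda}$. Moreover, \eqref{FQ} holds, where $Q_1,Q_2$ are independent and $Q_i$ has the law of $Q$ under $\E_{RD_i}$.
\end{proposition}

\begin{proof}
For finite $L$, the operator $H_{\mathbf e}$ is a Dirichlet Schr\"odinger operator in finite dimension, with a smooth vector potential and a nonnegative continuous scalar potential. We apply the Feynman--Kac--It\^o formula \cite{BHL}. It expresses $\Tr\ee^{-H_{\mathbf e}}/\Tr\ee^{-H^{\mathrm{ph}}}$ as an integral over $n$ Brownian loops in $\Lambda$ and an independent periodic Gaussian process $A(t)\in\mathcal V_L$ with covariance $(-\partial_t^2-c^2\Delta)^{-1}$.

Let $J$ be the current of $Q$. The Coulomb term contributes $\exp\bigl(-\frac12\sum_p\int\frac{\dd k}{(2\pi)^3}|\hat J_0|^2/k^2\bigr)$. The process $A$ enters only through the phase $\exp(\pm\ii\mathbf J(A))$, whose average is
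\[
\exp\biggl(-\frac1{2L^3}\sum_p\sum_{0<|k|\le L}\frac{|\hat{\mathbf J}^\perp(p,k)|^2}{c^2k^2+p^2}\biggr),\qquad k\in\tfrac{2\pi}L\mathbb Z^3.
\]
The summands are continuous in $k\neq0$, with values in $L^1$ of the loop measure. By the estimates in the proof of Lemma \ref{lem:loop}, their $L^1$ norms are at most $C_n\hat\varphi(k)^2/(1+p^2)$. The Riemann sum therefore converges in $L^1$ to the transverse part of \eqref{norm}. All weights are at most one, so the first claim follows by dominated convergence. For $\nu=0$ it holds by definition.

Finally, $\bL_{RD_1\cup RD_2}=\bL_{RD_1}+\bL_{RD_2}$. Expanding $\|Q_1+Q_2\|^2$ and using the symmetry of $Q_1$ gives \eqref{FQ}.
\end{proof}

\subsection{The auxiliary field}
Let $\mu$ be the law of the standard Gaussian process $\sigma$ indexed by $\cH_c$, so that $\int\mu(\dd\sigma)\,\ee^{\ii\sigma(h)}=\ee^{-\|h\|^2/2}$. By \eqref{norm}, it consists of the transverse photon field and a scalar potential with covariance $\delta(t-t')(4\pi|x-x'|)^{-1}$. The latter is the white-noise field of \cite{FKSS}. We choose a jointly measurable version of $\sigma(\omega):=\sigma([\omega])$. Summing over the loops yields
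\[
Z_\bM=\int\mu(\dd\sigma)\exp\int\bM(\dd\omega)\cos\sigma(\omega).
\]
The integrand is positive. We denote by $\ang{\,\cdot\,}_\bM$ the expectation in the probability measure that it defines. Completing the square gives
\begin{equation}\label{Phi}
\Phi_\bM(h):=\ang{\cos\sigma(h)}_\bM=\ee^{-\|h\|^2/2}\,\E_\bM\ee^{\ang{Q,h}}.
\end{equation}
We omit the index $\bM$ when no confusion can arise. By \eqref{Phi}, Jensen's inequality, and expansion to second order in $h$,
\begin{equation}\label{basic}
\ee^{-\|h\|^2/2}\le\Phi(h)\le1,\qquad\ang{\sigma(h)^2}=\|h\|^2-\E\ang{Q,h}^2\le\|h\|^2.
\end{equation}
In particular, $Q$ satisfies the hypothesis of Lemma \ref{lem:subg}.

\begin{lemma}\label{lem:upper}
For all $h,a\in\cH_c$,
\[
\log\E_\bM\ee^{\ang{Q,h}}\le\tfrac12\|h-a\|^2+\int\bM(\dd\omega)\bigl(\cosh\ang{a,[\omega]}-1\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. We have $\ang{Q,h}-\frac12\|Q\|^2=\frac12\|h-a\|^2+\ang{Q,a}-\frac12\|Q-h+a\|^2$, and hence
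\[
Z_\bM\,\E_\bM\ee^{\ang{Q,h}}=\ee^{\|h-a\|^2/2}\int\mu(\dd\sigma)\,\ee^{-\ii\sigma(h-a)}\exp\int\bM(\dd\omega)\cosh\bigl(\ang{a,[\omega]}+\ii\sigma(\omega)\bigr).
\]
Now use $\operatorname{Re}\cosh(x+\ii y)=\cosh x\cos y\le\cos y+\cosh x-1$.
\end{proof}

\subsection{Correlation inequalities}
Define
\[
\cC(a,b):=\ang{\cos\sigma(a)\cos\sigma(b)}-\Phi(a)\Phi(b),\qquad\cS(a,b):=\ang{\sin\sigma(a)\sin\sigma(b)}.
\]
Inequality (i) below is of the type proved by Dunlop \cite{Dun} for rotators and by Regev and Stephens-Davidowitz \cite{RS} for lattice Gaussians. Part (ii) is the Ginibre inequality \cite{Gin} in the form of \cite{FP1}. We include the short proof.

\begin{lemma}\label{lem:corr}
\begin{enumerate}
\item[(i)] $\Phi(a+b)\Phi(a-b)\ge\Phi(a)^2\Phi(b)^2$.
\item[(ii)] $\cC(a,b)\ge0$, and $\E_\bM\ee^{\ang{Q,h}}$ is nondecreasing in $\bM$.
\item[(iii)] $2\log\E\,\ee^{\ang{Q,h}}\ge\E\ang{Q,h}^2$.
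\end{enumerate}
\end{lemma}

\begin{proof}
Take two independent copies $\sigma,\sigma'$ and set $\sigma_\pm=(\sigma\pm\sigma')/2$. Under $\mu\otimes\mu$ the fields $\sigma_\pm$ are independent and have the same law. The product of the two weights is $\exp\bigl(2\int\bM(\dd\omega)\cos\sigma_+(\omega)\cos\sigma_-(\omega)\bigr)$. Expanding the exponential shows that the symmetric form $(F,G)\mapsto\ang{F(\sigma_+)G(\sigma_-)}$ is positive semidefinite. The weight is even in each of $\sigma_\pm$, so
\[
\Phi(a)\Phi(b)=\ang{\ee^{\ii\sigma(a)+\ii\sigma'(b)}}=\ang{\cos\sigma_+(a+b)\cos\sigma_-(a-b)}.
\]
The case $b=0$ reads $\Phi(a)=\ang{\cos\sigma_+(a)\cos\sigma_-(a)}$. Thus (i) is the Cauchy--Schwarz inequality for this form.

By (i), $\frac12(\Phi(a+b)+\Phi(a-b))\ge\Phi(a)\Phi(b)$, which says that $\cC\ge0$. Monotonicity follows from \eqref{Phi} and
\begin{equation}\label{deriv}
\partial_s\Phi_{\bM+s\bM'}(h)=\int\bM'(\dd\omega)\,\cC_{\bM+s\bM'}(h,[\omega]).
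\end{equation}
Finally, (i) with $a=b$ gives $\Phi(h)\ge\Phi(2^{-n}h)^{4^n}$. The right-hand side tends to $\ee^{-\ang{\sigma(h)^2}/2}$, and (iii) follows from \eqref{Phi} and \eqref{basic}.
\end{proof}

\subsection{Insertion of a loop}
From now on we write $\Phi$, $\Phi'$, $\cC$, $\cS$ for the values at $[\omega]$ and $[\omega']$, and we abbreviate $w:=\ang{[\omega],[\omega']}$. A prime on a function indicates the argument $\omega'$. The random variable $Y$ below is known in spatial statistics as an innovation; see \cite{BMP}.

\begin{lemma}\label{lem:insert}
Suppose that $\|[\omega]\|$ is bounded $\bM$-almost everywhere, and let $g\in L^2(\bM)$.
\begin{enumerate}
\item[(i)] There is a real random variable $Y$ such that, for all $h$,
\begin{align*}
\E\bigl(Y\ang{Q,h}\bigr)&=\int\dd\bM\,g\,\Phi\,\ang{[\omega],h},\\
\E Y^2&=\int\dd\bM\,g^2\Phi+\iint\dd\bM\,\dd\bM'\,gg'\bigl((\Phi\Phi'+\cC)\sinh w-\cS(\cosh w-1)\bigr).
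\end{align*}
Here $\dd\bM'$ stands for $\bM(\dd\omega')$.
\item[(ii)] $\int\dd\bM'\,\cS^2\le\|[\omega]\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g$ to signed loops by $g(u)=eg(\omega)$. Adding a loop $u$ to a configuration $\mathcal X$ multiplies its weight by
\[
q(u):=\exp\bigl(-\ang{Q,[u]}-\tfrac12\|[u]\|^2\bigr).
\]
Hence we have the Georgii--Nguyen--Zessin identity
\[
\E\sum_jG(u_j,\mathcal X\setminus u_j)=\int\bM^\pm(\dd u)\,\E\bigl(q(u)G(u,\mathcal X)\bigr).
\]
By \eqref{Phi}, $\E q(u)=\Phi([u])$ and $\E q(u)q(u')=\ee^{\ang{[u],[u']}}\Phi([u]+[u'])$. Set
\[
Y:=\sum_jg(u_j)-\int\bM^\pm(\dd u)\,g(u)q(u).
\]
It is square integrable by these formulas. For a function $G$ of the configuration, the identity gives
\[
\E(YG)=\int\bM^\pm(\dd u)\,g(u)\,\E\bigl(q(u)(G(\mathcal X\cup u)-G(\mathcal X))\bigr).
\]
The choice $G=\ang{Q,h}$ yields the first formula of (i). Adding $u$ multiplies $q(u')$ by $\ee^{-\ang{[u],[u']}}$, so the choice $G=Y$ yields
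\[
\E Y^2=\int\dd\bM\,g^2\Phi+\iint\bM^\pm(\dd u)\,\bM^\pm(\dd u')\,g(u)g(u')\,\Phi([u]+[u'])\,\bigl(\ee^{ee'w}-1\bigr).
\]
Insert $\Phi([u]+[u'])=\Phi\Phi'+\cC-ee'\cS$ and average over $e,e'$ to obtain (i).

Similarly,
\[
0\le\E\Bigl(\sum_jg(u_j)\Bigr)^2=\int\dd\bM\,g^2\Phi-\Bigl\langle\Bigl(\int\dd\bM\,g\sin\sigma(\omega)\Bigr)^2\Bigr\rangle.
\]
By Cauchy--Schwarz and \eqref{basic}, it follows that $|\int\dd\bM'\,g'\cS|\le\|[\omega]\|\,\|g\|_{L^2(\bM)}$. This proves (ii).
\end{proof}

Fix $c_*>0$ and $K\ge1$, and define the set of tame loop shapes
\[
\Xi:=\Bigl\{\xi:\ \sup_t|\xi_t|\le K\text{ and }\|[\xi]\|^2\le K\lambda\text{ for }c=c_*\Bigr\}.
\]
It is invariant under $\mathcal O$ and does not depend on $\lambda$. By Lemma \ref{lem:loop} (i), $\bP(\Xi)\to1$ as $K\to\infty$.

\begin{proposition}\label{prop:lower}
There are constants $\alpha\ge1$ and $C$, depending only on $\lambda,\nu,\varrho,\varphi,c_*,K$, with the following property. Let $c\ge c_*$, and let $\bM$ be the restriction of $\bL$ to $\{x\in\Lambda',\,\xi\in\Xi\}$, where $\Lambda'$ is such that $\bM\le\bL_\Lambda$. For $f\in L^2(\bM)$, let $\bar f$ be its orthogonal projection onto the $\mathcal O$-invariant functions, and put $\fj:=\int\dd\bM\,f\,[\omega]$. Then, for all $h\in\cH_c$,
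\begin{equation}\label{lower}
2\log\E_\Lambda\ee^{\ang{Q,h}}\ge2\ang{\fj,h}-\|\fj\|^2-\alpha\int\dd\bM\,f^2-C\iint\dd\bM\,\dd\bM'\,\frac{|\bar f\,\bar f'|}{(1+|x-x'|)^3}\,.
\end{equation}
Moreover, $\alpha\to1$ as $\lambda\to0$ with $\lambda\varrho,\nu,c_*,K$ fixed.
\end{proposition}

\begin{proof}
For $s\in[\frac12,1]$, an index $s$ refers to the gas with loop measure $s\bM$. We apply Lemma \ref{lem:insert} to this gas with $g=f/(s\Phi_s)$, so that $\E_s(Y\ang{Q,h})=\ang{\fj,h}$. By Lemma \ref{lem:corr} (ii) and (iii),
\begin{equation}\label{CS}
2\log\E_\Lambda\ee^{\ang{Q,h}}\ge\E_s\ang{Q,h}^2\ge2\ang{\fj,h}-\E_sY^2.
\end{equation}

Split $w=w_0+w_1$, where $w_0$ is given by \eqref{w0}, and set $\Theta(w):=\sinh w-w$. Since $\iint ff'w=\|\fj\|^2$, we have
\begin{equation}\label{Y2}
\E_sY^2=\|\fj\|^2+\int\dd\bM\,\frac{f^2}{s\Phi_s}+\iint\dd\bM\,\dd\bM'\,ff'\bigl(\Theta(w_0)+N_1+N_2+N_3\bigr),
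\end{equation}
with the symmetric kernels
\[
N_1:=\Theta(w)-\Theta(w_0),\qquad N_2:=-\frac{\cS_s(\cosh w-1)}{\Phi_s\Phi_s'},\qquad N_3:=\frac{\cC_s\sinh w}{\Phi_s\Phi_s'}.
\]
Let $\varepsilon:=K\lambda$. On the support of $\bM$ we have $|w|,|w_0|,|w_1|\le\varepsilon$ and $\Phi_s\ge\ee^{-\varepsilon/2}$. By \eqref{w0}, we also have $|w_0|\le C_K\lambda/(1+|x-x'|)$.

The kernel $\Theta(w_0)$ is invariant under $\mathcal O$ in each loop separately. In its contribution we may therefore replace $f$ with $\bar f$. Since $|\Theta(w_0)|\le\ee^\varepsilon|w_0|^3$, this gives the last term of \eqref{lower}.

For the remaining kernels we use the Schur bound $|\iint ff'N|\le\int\dd\bM\,f^2\int\dd\bM'\,|N|$. By Lemma \ref{lem:loop} (ii) and the bound on $w_0$,
\[
\int\dd\bM'\,w_1^2\le I_1:=\varepsilon\,\Omega^2(1+\nu/c_*^2),\qquad\int\dd\bM'\,\max(w^4,w_0^4)\le I:=C_K\varrho\lambda^4+8\varepsilon^2I_1.
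\]
We have $|N_1|\le\ee^\varepsilon|w_1|\max(w^2,w_0^2)$ and $|N_2|\le\frac12\ee^{2\varepsilon}|\cS_s|\,w^2$. Lemma \ref{lem:insert} (ii) gives $\int\dd\bM'\,\cS_s^2\le2\varepsilon$. Hence
\[
\int\dd\bM'\,|N_1|\le\ee^\varepsilon\sqrt{I_1I},\qquad\int\dd\bM'\,|N_2|\le\ee^{2\varepsilon}\sqrt{\varepsilon I}.
\]
Since $\cC_s\ge0$, the identity \eqref{deriv} yields
\[
\int\dd\bM'\,|N_3|\le\varepsilon\,\ee^{2\varepsilon}\,\partial_s\Phi_s([\omega]).
\]

Now average \eqref{CS} over $s\in[1-\delta,1]$, where $\delta:=\min(\frac12,\sqrt\lambda)$. As $0\le\Phi_s\le1$, the average of $\partial_s\Phi_s$ is at most $1/\delta$. We obtain \eqref{lower} with
\[
\alpha:=\frac{\ee^{\varepsilon/2}}{1-\delta}+\ee^\varepsilon\sqrt{I_1I}+\ee^{2\varepsilon}\sqrt{\varepsilon I}+\frac{\varepsilon\,\ee^{2\varepsilon}}\delta.
\]
In the stated limit, $\varepsilon$ and $I_1$ are $O(\lambda)$ and $I=O(\lambda^3)$, so $\alpha\to1$.
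\end{proof}

\section{Macroscopic limit of a single body}\label{sec:single}
Let $D$ be a bounded Lipschitz domain. This section proves the following bounds, in both regimes.

\begin{proposition}\label{prop:single}
There is a constant $\kappa$ with the properties stated in Theorem \ref{thm:main} such that, for all $h\in\cG$,
\[
\ang{h,T_D^\kappa h}\le\liminf_{R\to\infty}2\log\E_{RD}\,\ee^{\ang{Q,U_Rh}}\le\limsup_{R\to\infty}2\log\E_{RD}\,\ee^{\ang{Q,U_Rh}}\le\ang{h,T_D^1h}.
\]
\end{proposition}

We write $h=h_0+h_1$ with $h_0\in\cE$ and $h_1\perp\cE$.

\subsection{Dipole approximation}
Let $\mathfrak m(\xi):=\frac12\int\xi\times\dd\xi$ be the area vector of a loop. For any $u=(E,B)\in L^2(\T\times\R^3;\R^6)$, define the dipole coupling
\[
\psi_u(y,\xi):=\sqrt\lambda\Bigl(\int_0^1E(t,y)\cdot\xi_t\,\dd t+c_\infty^{-1}B_0(y)\cdot\mathfrak m(\xi)\Bigr).
\]
The Fourier coefficients of $\xi$ are uncorrelated, with $\xi_0=0$ and $\bE|\xi^j_p|^2=\nu/p^2$. By \eqref{iso} and rotation invariance, $\bE\,\mathfrak m^i\mathfrak m^j=\delta_{ij}\nu^2/12$. The two terms of $\psi_u$ have opposite parity in $\xi$. Therefore
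\begin{equation}\label{Sigma}
\varrho\int_D\dd y\,\bE\,\psi_a(y,\xi)^2=\ang{a,\Sigma_Da},\qquad a\in\cG\ominus\cE.
\end{equation}

By a \emph{test field} we mean a field
\[
a=(0,\curl\mathbf b)+(-\partial_t\mathbf a,\gamma\curl\mathbf a),
\]
where $\mathbf b\in C_c^\infty(\R^3;\R^3)$, $\mathbf a\in C_c^\infty(\T\times\R^3;\R^3)$ and $\int_\T\mathbf a\,\dd t=0$. In regime (T) the second term is omitted. Test fields are dense in $\cG\ominus\cE$, because the non-static part of a scalar potential can be removed by a gauge transformation.

\begin{lemma}\label{lem:dipole}
Let $a$ be a test field and $g_R(\omega):=\ang{U_Ra,[\omega]}$. For every $q<\infty$, as $R\to\infty$,
\[
R^{-3}\int\bL_{RD}(\dd\omega)\,\bigl|R^{3/2}g_R(\omega)-\psi_a(x/R,\xi)\bigr|^q\to0,\qquad R^{-3}\int\bL_{RD}(\dd\omega)\,\ee^{2|g_R(\omega)|}\le C.
\]
\end{lemma}

We prove Lemma \ref{lem:dipole} in Appendix \ref{app}.

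\subsection{Upper bound}
Let $a$ be a test field, and let $a'=(\nabla a_0,0)$ with $a_0\in C_c^\infty(\R^3\setminus\overline D)$. For large $R$, \eqref{loopfield} shows that $\ang{U_Ra',[\omega]}=0$ for all loops in $RD$. Lemma \ref{lem:upper}, applied with $U_R(a+a')$, gives
\[
2\log\E_{RD}\,\ee^{\ang{Q,U_Rh}}\le\|h_0-a'\|^2+\|h_1-a\|^2+\int\dd\bL_{RD}\,\bigl(g_R^2+g_R^4\cosh g_R\bigr).
\]
By Lemma \ref{lem:dipole} and Cauchy--Schwarz, the integral of $g_R^4\cosh g_R$ is $O(R^{-3})$. For almost all $(y,\xi)$, the indicator of the event $Ry+\xi\subset RD$ tends to the indicator of $y\in D$. Hence $\int\dd\bL_{RD}\,g_R^2\to\ang{a,\Sigma_Da}$, by Lemma \ref{lem:dipole} and \eqref{Sigma}. Finally,
\[
\inf_{a'}\|h_0-a'\|^2=\|P_Dh_0\|^2,\qquad\inf_a\bigl(\|h_1-a\|^2+\ang{a,\Sigma_Da}\bigr)=\Bigl\langle h_1,\frac{\Sigma_D}{1+\Sigma_D}h_1\Bigr\rangle.
\]
This proves the upper bound of Proposition \ref{prop:single}.

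\subsection{Lower bound}
Take $c_*=c$ in regime (T) and $c_*=1$ in regime (L). Choose $K$ so large that
\[
\theta:=1-9\,\bP(\Xi^c)^{1/2}>0.
\]

\paragraph{Step 1. The trial function.}
Let $\phi\in C_c^\infty(D)$. In regime (T), let $u=(0,B)$ with $B\in C_c^\infty(D;\R^3)$. In regime (L), let $u=(E,0)$, where $E$ is a trigonometric polynomial in $t$ with mean zero and coefficients in $C_c^\infty(D;\R^3)$. Choose an open set $D'\Subset D$ containing all these supports. For large $R$ we may apply Proposition \ref{prop:lower} with $\Lambda=RD$, $\Lambda'=RD'$ and
\[
f=f_0+f_1,\qquad f_0:=R^{-5/2}\phi(x/R),\qquad f_1:=R^{-3/2}\psi_u(x/R,\xi).
\]

The electric dipole coupling averages to zero under time translations, and $\mathfrak m$ is odd under time reversal. Thus $\bar f=f_0$, and the last term of \eqref{lower} is $O(R^{-2}\log R)$. Also $\int\dd\bM\,f_0^2=O(R^{-2})$, so that
\[
\int\dd\bM\,f^2\to\varrho\int_D\dd y\,\bE\bigl(\mathbf 1_\Xi\psi_u^2\bigr).
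\]

\paragraph{Step 2. Convergence of the trial fields.}
Put $\fj_{i,R}:=U_R^{-1}\int\dd\bM\,f_i\,[\omega]$ for $i=0,1$. By the symmetry under $\mathcal O$, we have $\fj_{0,R}\in\cE$ and $\fj_{1,R}\in\cG\ominus\cE$. Moreover, $\fj_{1,R}$ contains only the finitely many frequencies present in $u$.

By \eqref{loopfield}, the charge density of $\fj_{0,R}$ is the convolution of $\sqrt\lambda\,\varrho\,\bP(\Xi)\,\phi$ with a probability measure supported in a ball of radius $C/R$. Hence $\fj_{0,R}$ converges in norm to the field $\fj_0$ of the charge density $\sqrt\lambda\,\varrho\,\bP(\Xi)\,\phi$.

By Lemma \ref{lem:loop} (ii) and duality, the map $f\mapsto\int\dd\bL\,f\,[\omega]_1$ is bounded from $L^2(\bL)$ to $\cH_c$, uniformly in $c\ge c_*$. It commutes with spatial translations. Therefore $\fj_{1,R}$ and its spatial gradient are bounded in $\cG$. By Lemma \ref{lem:dipole}, $\fj_{1,R}$ converges weakly to the field $\fj_1\in\cG\ominus\cE$ defined by
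\begin{equation}\label{j1}
\ang{\fj_1,a}=\varrho\int_D\dd y\,\bE\bigl(\mathbf 1_\Xi\psi_u\psi_a\bigr),\qquad a\in\cG\ominus\cE.
\end{equation}
The convergence holds in norm. Indeed, regard $\cG$ as a subspace of $\cH_\gamma$, with $\gamma=1$ in regime (T). By \eqref{norm} and the gradient bound, the currents of $\fj_{1,R}$ are bounded in $L^2$. They have finitely many frequencies and are supported in a fixed compact set. By Rellich's theorem they are precompact in the norm \eqref{norm}.

Proposition \ref{prop:lower} now gives
\begin{multline}\label{liminf}
\liminf_{R\to\infty}2\log\E_{RD}\,\ee^{\ang{Q,U_Rh}}\ge\Bigl(2\ang{\fj_0,h_0}-\|\fj_0\|^2\Bigr)\\
+\Bigl(2\ang{\fj_1,h_1}-\|\fj_1\|^2-\alpha\varrho\int_D\dd y\,\bE\bigl(\mathbf 1_\Xi\psi_u^2\bigr)\Bigr).
\end{multline}

\paragraph{Step 3. Optimization.}
The fields $\fj_0$ are dense in the range of $P_D$. Hence the supremum of the first bracket over $\phi$ is $\|P_Dh_0\|^2$.

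Let $\Sigma'$ be the operator on $\cG\ominus\cE$ with quadratic form $\alpha^{-1}\varrho\int_D\dd y\,\bE(\mathbf 1_\Xi\psi_a^2)$, and set $a:=(1+\Sigma')^{-1}h_1$. We can choose $u$ as in Step 1 so that $\psi_u$ approximates $\alpha^{-1}\psi_a$ in $L^2(D\times\bP)$. By \eqref{j1}, the field $\fj_1$ then approximates $\Sigma'a$. The second bracket in \eqref{liminf} approaches
\[
2\ang{\Sigma'a,h_1}-\|\Sigma'a\|^2-\ang{a,\Sigma'a}=\Bigl\langle h_1,\frac{\Sigma'}{1+\Sigma'}h_1\Bigr\rangle.
\]

For each $y$, the variable $\psi_a(y,\cdot)$ lies in the Gaussian chaos of order at most two. Hypercontractivity \cite[Theorem 5.10]{Jan} gives $(\bE\psi_a^4)^{1/2}\le9\,\bE\psi_a^2$, and hence $\bE(\mathbf 1_\Xi\psi_a^2)\ge\theta\,\bE\psi_a^2$. By \eqref{Sigma}, $\Sigma'\ge\kappa\Sigma_D$ with
\[
\kappa:=\theta/\alpha.
\]
The lower bound of Proposition \ref{prop:single} follows, since $t\mapsto t/(1+t)$ is operator monotone.

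The constant $\kappa$ does not depend on $D$. We have $\theta\to1$ as $K\to\infty$, and $\alpha\to1$ as $\lambda\to0$ for each $K$. If $K$ tends to infinity slowly enough as $\lambda\to0$, then $\kappa\to1$. This completes the proof of Proposition \ref{prop:single}. \qed

\section{Proofs of Theorems \ref{thm:T}, \ref{thm:L}, and \ref{thm:main}}\label{sec:proofs}

\subsection{Two-sided bounds}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose disjoint compact neighbourhoods $K_i$ of $\overline D_i$, and let $\Pi_i$ be the projections of Lemma \ref{lem:HS} in $\cH_{c/R}$. Put $X_R:=U_R^{-1}Q_1$ and $Y_R:=U_R^{-1}Q_2$. For large $R$ their sources lie in $K_1$ and $K_2$. By \eqref{FQ},
\[
\ee^{-F_R}=\E\,\ee^{\ang{X_R,A_RY_R}},\qquad A_R:=\Pi_1\Pi_2.
\]

The restriction $A$ of $A_R$ to $\cG$, extended by zero, does not depend on $R$. By Lemma \ref{lem:HS}, it is Hilbert--Schmidt with $\|A\|<1$, and $\|A_R-A\|_2\to0$. Indeed, $A_R=A$ in regime (L), while in regime (T) the frequencies $p\neq0$ contribute $O(\ee^{-R/C})$.

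Let $A^{(N)}$ consist of the first $N$ terms of the singular value decomposition of $A$. Fix $q>1$ with $q\|A\|<1$. By Lemma \ref{lem:subg}, the variables $\ee^{\ang{X_R,A_RY_R}}$ and $\ee^{\ang{X_R,A^{(N)}Y_R}}$ are bounded in $L^q$, uniformly in $N$ and large $R$. The difference of their exponents has $L^2$ norm at most $\|A_R-A^{(N)}\|_2$. Using $|\ee^s-\ee^t|\le\min(1,|s-t|)(\ee^s+\ee^t)$ and H\"older's inequality, we conclude that
\begin{equation}\label{trunc}
\lim_{N\to\infty}\limsup_{R\to\infty}\Bigl|\ee^{-F_R}-\E\,\ee^{\ang{X_R,A^{(N)}Y_R}}\Bigr|=0.
\end{equation}

Fix $N$. The last expectation depends only on the projections of $X_R$ and $Y_R$ onto two finite-dimensional subspaces of $\cG$. These projections are uniformly sub-Gaussian. Any sequence $R\to\infty$ thus has a subsequence along which they converge in law to independent vectors $X$ and $Y$. By uniform integrability, their Laplace transforms and the expectation in \eqref{trunc} converge as well.

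By Proposition \ref{prop:single}, the Laplace transform of $X$ lies between those of the centred Gaussian vectors whose covariances are the compressions of $T_{D_1}^\kappa$ and $T_{D_1}^1$. The same holds for $Y$ with $D_2$. Conditioning on $Y$, we may replace $X$ with either Gaussian vector, and we may then do the same for $Y$. This yields
\[
\det(1-B_\kappa B_\kappa^*)^{-1/2}\le\E\,\ee^{\ang{X,A^{(N)}Y}}\le\det(1-B_1B_1^*)^{-1/2},\qquad B_\kappa:=(T_{D_1}^\kappa)^{1/2}A^{(N)}(T_{D_2}^\kappa)^{1/2}.
\]
The bounds do not depend on the subsequence. The range of $T_{D_i}^\kappa$ is contained in that of $\Pi_i$. Hence, as $N\to\infty$, $B_\kappa$ converges in Hilbert--Schmidt norm to $(T_{D_1}^\kappa)^{1/2}(T_{D_2}^\kappa)^{1/2}$, and $\|B_\kappa\|\le\|A\|<1$. Together with \eqref{trunc}, this proves \eqref{main}.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem \ref{thm:L}]
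For fixed $\Omega$ and $\gamma$, the function $\kappa\mapsto\cF_\kappa$ does not depend on $\lambda$. It is continuous, because $(T_{D_1}^\kappa)^{1/2}A(T_{D_2}^\kappa)^{1/2}$ is continuous in Hilbert--Schmidt norm and has operator norm at most $\|A\|<1$. The claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
In regime (T) we have $\cF_\kappa=\cF_0+\cF_\kappa^{\mathrm m}$, where $\cF_\kappa^{\mathrm m}$ is the contribution of $\cM$. For the classical gas $\cF^{\mathrm m}_\kappa=0$, and the claim follows from \eqref{main}. Let therefore $\nu>0$.

Note that $\cF(T_1,T_2)<0$ unless the ranges of $T_1$ and $T_2$ are orthogonal. Two positive charge densities have a positive Coulomb interaction, so $\cF_0<0$. The closure of the range of $\Sigma_{D_i}$ contains the divergence-free part of every vector field in $L^2(D_i;\R^3)$. Take the fields $\mathbf n\phi_i$, where $\phi_i\in C_c^\infty(D_i)$ is radial about a point $y_i$ and has integral one, and $\mathbf n$ is a unit vector parallel to $y_1-y_2$. By Newton's theorem, the scalar product of their divergence-free parts is $(2\pi|y_1-y_2|^3)^{-1}\neq0$. Hence $\cF_\kappa^{\mathrm m}<0$, and the upper bound in \eqref{main} gives the strict inequality of the theorem.

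For the remaining inequality, put $r:=\chi/(1+\chi)$. By \eqref{norm}, $\cM$ embeds isometrically, with preservation of sources, into three copies of $\cE$. The operator $\Sigma_{D_i}/(1+\Sigma_{D_i})$ has norm at most $r$, and its range has its sources in $\overline D_i$. It is therefore bounded by $rP_{D_i}$ acting on each copy. By monotonicity of $\cF$ and concavity of the logarithm,
\[
\cF_1^{\mathrm m}\ge\tfrac32\log\det\bigl(1-r^2P_{D_1}P_{D_2}P_{D_1}\bigr)\ge3r^2\cF_0.
\]
The lower bound in \eqref{main} concludes the proof.
\end{proof}

\subsection{Bose statistics}\label{sec:bose}
We now prove Remark \ref{rem:bose}. Decomposing permutations into cycles, as in \cite{FP2}, replaces $\bL$ with
\[
\sum_{\ell\ge1}\frac{\varrho_\ell}\ell\,\dd x\,\bP^{(\ell)}(\dd\xi),\qquad\varrho_\ell:=2z^\ell(2\pi\nu\ell)^{-3/2}.
\]
Here $\bP^{(\ell)}$ is the law of the centred loop of duration $\ell$, and the time integrals in $[\omega]$ and $\psi_u$ extend over $[0,\ell]$. Proposition \ref{prop:loop} and Lemmas \ref{lem:upper} and \ref{lem:corr} hold for this measure with the same proofs. The identity \eqref{Sigma}, summed over $\ell$, holds with
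\[
\Omega^2:=\lambda\nu\sum_\ell\varrho_\ell,\qquad\chi:=\tfrac1{12}\lambda\nu^2c_\infty^{-2}\sum_\ell\ell\varrho_\ell.
\]

The estimates of Appendix \ref{app} hold for duration $\ell$, with moments bounded by a power of $\ell$ and exponential moments bounded by $C\exp(C\ell R^{-1/2})$. For $z<1$ and large $R$, these are summable against $z^\ell$. Thus Lemma \ref{lem:dipole} and the upper bound of Proposition \ref{prop:single} remain valid.

For the lower bound, Lemma \ref{lem:corr} (ii) allows us to discard all loops with $\ell\ge2$. What remains is the Boltzmann gas, so the lower bound holds with $\kappa$ replaced by $\kappa\varrho_1/\sum_\ell\ell\varrho_\ell$. The proofs of \eqref{main} and Theorem \ref{thm:T} use nothing else. \qed

\appendix
\section{Proof of Lemma \ref{lem:dipole}}\label{app}
Let $b$ be a Brownian bridge of duration $\ell\ge1$. Only $\ell=1$ is needed outside Section \ref{sec:bose}. For a smooth vector field $f$, put $I(f):=\int_0^\ell f(t,b_t)\circ\dd b_t$. Then
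\begin{align}
|f|+|\nabla f|\le M(1+|x|)^2\quad&\Longrightarrow\quad\|I(f)\|_{L^q}\le C_qM\ell^2,\label{A1}\\
|f|+|\nabla f|\le M\quad&\Longrightarrow\quad\bE\,\ee^{2|I(f)|}\le C\ee^{C\ell(M+M^2)}.\label{A2}
\end{align}
To see this, split the integral at $\ell/2$. On the first half, the law of $b$ has density at most $2^{3/2}$ with respect to Wiener measure. We convert to an It\^o integral and use the Burkholder--Davis--Gundy inequality for \eqref{A1} and the exponential martingale for \eqref{A2}. The second half reduces to the first by time reversal, which changes only the sign of the Stratonovich integral.

Now write $\omega=Ry'+b$. For loops in $RD$, the base point $y'$ lies in $D$. The field $U_Ra$ has no scalar potential, and its vector potential is
\[
R^{-3/2}\mathbf a(t,x/R)+c^{-1}R^{-1/2}\mathbf b(x/R).
\]
Convolution with $\varphi$ replaces $\mathbf a,\mathbf b$ with functions $\mathbf a_R,\mathbf b_R$ that differ from them by $O(1/R)$ in every $C^k$ norm. A constant vector field integrates to zero along a closed loop. Hence
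\[
R^{3/2}g_R(\omega)=\sqrt\lambda\,I\Bigl(\mathbf a_R(t,y'+x/R)+c^{-1}R\bigl(\mathbf b_R(y'+x/R)-\mathbf b_R(y')\bigr)\Bigr).
\]
The bound \eqref{A2} with $M=CR^{-1/2}$ gives the second claim of the lemma.

By Taylor's theorem and \eqref{A1} with $M=C/R$, the right-hand side equals
\[
\sqrt\lambda\int\mathbf a(t,y')\cdot\dd b_t+\sqrt\lambda\,c^{-1}\sum_{j,k}\partial_j\mathbf b^k(y')\int b^j_t\circ\dd b^k_t
\]
up to an error $O(1/R)$ in $L^q$, uniformly in $y'$. Integrating by parts, the first integral is $-\int\partial_t\mathbf a(t,y')\cdot\xi_t\,\dd t$. The sum over $j,k$ is $\curl\mathbf b(y')\cdot\mathfrak m(\xi)$. Since $c^{-1}\to c_\infty^{-1}$, the whole expression is $\psi_a(y',\xi)+o(1)$ in $L^q$.

Finally, the centre $x$ of the loop satisfies $|x/R-y'|\le\sup_t|\xi_t|/R$. Replacing $y'$ with $x/R$ in $\psi_a$ therefore costs $O(1/R)$ in $L^q$. Integration over $y'\in D$ gives the first claim. \qed

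\end{document}
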